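\documentclass[preprint]{elsarticle}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rem}{Remark}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\FS{\Gamma(\CC^d)}
\def\TT{\mathcal{T}}
\def\bA{\mathbf{A}}
\def\bB{\mathbf{B}}
\def\bC{\mathbf{C}}
\def\bJ{\mathbf{J}}
\def\bL{\boldsymbol{\Lambda}}
\def\bM{\mathbf{M}}
\def\bS{\mathbf{S}}
\def\bZ{\mathbf{Z}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bz{\mathbf{z}}
\def\bmu{\boldsymbol{\mu}}
\def\bzeta{\boldsymbol{\zeta}}

\begin{document}

\begin{frontmatter}
\title{A short proof of the characterization of Gaussian quantum Markov
semigroups with a normal invariant state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Girotti and Poletti proved that a Gaussian quantum Markov semigroup on finitely
many modes has a normal invariant state exactly when, in suitable symplectic
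coordinates, it consists of independent harmonic oscillators and a part with
stable drift. We give an elementary proof of their theorem, both in terms of
drift and diffusion and in terms of the Hamiltonian and the jump operators. The
invariant state is used only once, through its characteristic function. The
oscillators are then split off one at a time by linear algebra. No use is made
of the decoherence-free subalgebra or of limits of operators for long times.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A Gaussian quantum Markov semigroup (GQMS) describes $d$ bosonic modes with a
quadratic Hamiltonian and a linear coupling to their environment. Like a
classical Ornstein--Uhlenbeck semigroup, it is specified by a drift matrix
$\bZ$, a diffusion matrix $\bC$ and a displacement vector $\bzeta$. Girotti and
Poletti determined for which values of these parameters there is a normal
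invariant state (\cite[Theorem 11]{GP26}; we follow the numbering of the arXiv
version of December 2024). This happens if and only if a symplectic
transformation turns the system into a family of noiseless, possibly displaced,
harmonic oscillators together with an independent system whose drift is stable.

\bigskip The purpose of this note is to give a short proof of that result, which
is Theorem \ref{thm:main} below. There are three steps.
\begin{itemize}
\item The characteristic function of an invariant state has modulus at least
$1/2$ on a small ball and less than $1/2$ outside a large one. This bounds the
flow $e^{t\bZ}$ and the accumulated diffusion at the same time
(Lemma \ref{lem:bounds}).
\item A noiseless oscillating mode is automatically decoupled from the others,
because the matrix of the Hamiltonian is symmetric (Lemma \ref{lem:decouple}).
\item Unless $\bZ$ is stable, such a mode is spanned by the real and imaginary
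parts of a single eigenvector of $\bZ$ (Lemma \ref{lem:split}).
\end{itemize}
For the converse we write down a Gaussian invariant state.

\bigskip The original proof treats eigenvalues with positive real part, Jordan
blocks and diffusion along the imaginary spectrum by separate arguments. It
identifies the decoherence-free subalgebra by means of \cite{AFP22}, and combines
the multiplicative property of that algebra with weak$^*$ limits of Weyl
operators to show that the oscillating and the decaying subspaces are
symplectically orthogonal. It then builds a symplectic basis for each frequency
and recovers the Hamiltonian and the jump operators by a computation with their
coefficients (\cite[Theorem 5 and Lemmas 4, 6, 8, 9]{GP26}). Zero and nonzero
frequencies are distinguished at three points, and the stable case is taken from
\cite{FP24}. The proof below needs no operator algebra theory and no such case
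distinction, and it covers the stable case. It takes as known only the action of
a GQMS on Weyl operators and textbook facts about the canonical commutation
relations.

\bigskip The theorem has been applied, for instance, in \cite{Li26}; we know of
no proof of it other than the one in \cite{GP26}. Several of our ingredients come
from earlier work. The idea of combining the invariance equation with the quantum
Riemann--Lebesgue lemma is taken from \cite{FP24,GP26}. The three conclusions of
Lemma \ref{lem:bounds} are all obtained there, and what we add is their common
derivation. Boundedness of the accumulated diffusion is the classical criterion
of Zakai and Snyders \cite{ZS70}, and it appears for Gaussian channels in
\cite{CA25}. Eqs.~\eqref{eq:dictionary} and \eqref{eq:defect} are the physical
realizability relations of quantum control theory \cite{JNP08}, where noiseless
modes have been studied in \cite{Ya14,ZGPG18}. The use of the form $v^*\bJ v$ on
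eigenspaces comes from Krein's stability theory for linear Hamiltonian systems
\cite[Chapter III]{YS75}. The invariant covariance of the stable part is the
usual one (see \cite{FP24} and \cite[Section 5]{GP26}).

\bigskip Section \ref{sec:prelim} contains the definitions and the facts that we
quote. Section \ref{sec:spectrum} derives three conditions on the parameters from
the existence of an invariant state. Section \ref{sec:char} turns them into the
normal form and completes the proof.

\section{Notation and preliminaries} \label{sec:prelim}

\textbf{Symplectic structure.} Inner products are linear in the second argument.
We identify $z\in\CC^d$ with $\bz=(\Re z,\Im z)\in\RR^{2d}$, and a real linear map
$A$ with its real matrix $\bA$. Real matrices also act on $\CC^{2d}$, which is
where eigenvectors are taken. A matrix is \emph{stable} if its spectrum
${\rm Sp}(\bA)$ lies in $\{\Re\lambda<0\}$. In every dimension, the matrix of
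multiplication by $-i$ is denoted by
\[
\bJ=\begin{pmatrix} O & I\\ -I & O\end{pmatrix}.
\]
Note that $I+i\bJ\geq 0$. If $f_1,\dots,f_d$ is the canonical basis of $\CC^d$,
the $j$-th \emph{mode} is the real plane spanned by $f_j$ and $if_j$. Direct sums
of matrices refer to a division of the modes into an initial group and the rest.
Within each group we list real parts before imaginary parts, so that
$\bJ=\bJ\oplus\bJ$.

A real matrix $\bM$ is \emph{symplectic} if $\bM^T\bJ\bM=\bJ$. Two real vectors
with $\bx^T\bJ\by=1$ can be completed to a symplectic basis, so there is a
symplectic $M$ with $Mx=f_1$ and $My=if_1$.

\bigskip\textbf{Weyl operators and states.} The Fock space $\FS$ is the closed
span of the exponential vectors $e_w$, $w\in\CC^d$, for which
$\langle e_u,e_w\rangle=e^{\langle u,w\rangle}$. The Weyl operators are the
unitaries defined by
\[
W(z)e_w=e^{-\|z\|^2/2-\langle z,w\rangle}\,e_{z+w}.
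\]
A normal state is identified with its density operator $\rho$, and its
characteristic function is $\hat\rho(\bz)={\rm tr}(\rho W(z))$. Thus
$|\hat\rho|\leq 1=\hat\rho(0)$. The function $\hat\rho$ is continuous and vanishes
at infinity (the quantum Riemann--Lebesgue lemma). Indeed, the formula above shows
this for the operators $|e_w\rangle\langle e_u|$, their span is dense in the trace
class, and convergence in trace norm implies uniform convergence of characteristic
functions.

We quote two facts from \cite[Chapter 5]{Ho11}. First, $\hat\rho$ determines
$\rho$. Second, if $\bmu\in\RR^{2d}$ and $\bS$ is a real symmetric matrix with
$\bS+i\bJ\geq0$, then there is a normal state, called \emph{Gaussian}, such that
\begin{equation}\label{eq:gaussian}
\hat\rho(\bz)=\exp\left(-i\bmu^T\bz-\tfrac12\bz^T\bS\bz\right).
\end{equation}

\bigskip\textbf{Gaussian quantum Markov semigroups.} Let $a_j,a_j^\dagger$ be the
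annihilation and creation operators, and put
\begin{align}
H&=\sum_{j,k=1}^d\Big(\Omega_{jk}a_j^\dagger a_k
 +\frac{\kappa_{jk}}2a_j^\dagger a_k^\dagger
 +\frac{\overline{\kappa}_{jk}}2a_ja_k\Big)
 +\frac12\sum_{j=1}^d\big(\zeta_ja_j^\dagger+\overline{\zeta}_ja_j\big),
 \label{eq:H}\\
L_\ell&=\sum_{j=1}^d\big(\overline{v}_{\ell j}a_j+u_{\ell j}a_j^\dagger\big),
 \qquad \ell=1,\dots,m. \label{eq:L}
\end{align}
Here $\Omega=\Omega^*$, $\kappa=\kappa^T$, $\zeta\in\CC^d$, and $U=(u_{\ell j})$,
$V=(v_{\ell j})$ are complex $m\times d$ matrices. We impose no bound on $m$. The
GQMS $\TT$ with these data is the quantum Markov semigroup on $B(\FS)$ whose
generator, understood as a form on the finite particle vectors, is
\[
X\longmapsto i[H,X]-\frac12\sum_{\ell=1}^m
\big(L_\ell^*L_\ell X-2L_\ell^*XL_\ell+XL_\ell^*L_\ell\big).
\]
Its construction and the following formula are in
\cite[Appendix A and Theorem 2.4]{AFP22}. They are also the starting point of
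\cite{GP26}.

\begin{theo}\label{thm:weyl}
For $t\geq0$ and $z\in\CC^d$,
\[
\TT_t(W(z))=\exp\left(-\tfrac12\bz^T\bC_t\bz+i\bzeta_t^T\bz\right)W(e^{tZ}z),
\]
where $\bC_t=\int_0^te^{s\bZ^T}\bC e^{s\bZ}ds$,
$\bzeta_t=\int_0^te^{s\bZ^T}\bzeta\,ds$ and
\begin{align}
Zz&=\big[(U^T\overline U-V^T\overline V)/2+i\Omega\big]z
   +\big[(U^TV-V^TU)/2+i\kappa\big]\overline z, \label{eq:Z}\\
Cz&=(U^T\overline U+V^T\overline V)z+(U^TV+V^TU)\overline z. \label{eq:C}
\end{align}
\end{theo}

Consequently, a normal state $\rho$ is invariant if and only if
\begin{equation}\label{eq:invariance}
\hat\rho(\bz)=\exp\left(-\tfrac12\bz^T\bC_t\bz+i\bzeta_t^T\bz\right)
\hat\rho(e^{t\bZ}\bz)\qquad\text{for all }t\geq0,\ \bz\in\RR^{2d}.
\end{equation}

\bigskip\textbf{The generator in real coordinates.} We collect the coefficients
of $H$ and of the $L_\ell$ in the real linear maps
\[
Bz=\Omega z+\kappa\overline z\in\CC^d,\qquad
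\Lambda z=\overline Vz+U\overline z\in\CC^m.
\]
Every real linear map can be written uniquely as $z\mapsto A_1z+A_2\overline z$
with complex matrices $A_1,A_2$, and its adjoint with respect to
$\Re\langle\cdot,\cdot\rangle$ is $w\mapsto A_1^*w+A_2^T\overline w$. Choosing
$\Omega,\kappa,U,V$ is therefore the same as choosing a real \emph{symmetric}
$2d\times2d$ matrix $\bB$ and a real $2m\times2d$ matrix $\bL$. The adjoint of
$\Lambda$ is $\Lambda^\sharp w=V^Tw+U^T\overline w$, and substitution gives
\[
\Lambda^\sharp\Lambda z=Cz,\qquad
i\Lambda^\sharp(i\Lambda z)
=(U^T\overline U-V^T\overline V)z+(U^TV-V^TU)\overline z=2(Zz-iBz).
\]
Since $\bJ$ represents $-i$, Eqs.~\eqref{eq:Z} and \eqref{eq:C} become
\begin{equation}\label{eq:dictionary}
\bJ\bZ=\bB-\tfrac12\bL^T\bJ\bL,\qquad \bC=\bL^T\bL.
\end{equation}
In particular $\bC\geq0$ and $\ker\bC=\ker\bL$, in $\RR^{2d}$ as well as in
$\CC^{2d}$. Subtracting from the first identity its transpose, we get
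\begin{equation}\label{eq:defect}
\bZ^T\bJ+\bJ\bZ=-\bL^T\bJ\bL.
\end{equation}

\bigskip\textbf{Symplectic changes of coordinates.} If $M$ is symplectic, the
Stone--von Neumann theorem provides a unitary $\mathcal U$ with
$\mathcal UW(z)\mathcal U^*=W(Mz)$ for all $z$. We set
$\TT^M_t(X)=\mathcal U\,\TT_t(\mathcal U^*X\mathcal U)\,\mathcal U^*$ and write
$[\TT]$ for the set of all the semigroups $\TT^M$. The action of $\TT^M$ on Weyl
operators has the form in Theorem \ref{thm:weyl}, with
\[
\bZ^M=\bM\bZ\bM^{-1},\qquad \bC^M=\bM^{-T}\bC\bM^{-1},\qquad
\bzeta^M=\bM^{-T}\bzeta.
\]
By Eq.~\eqref{eq:dictionary} and the identity $\bJ\bM=\bM^{-T}\bJ$, it is the GQMS
with data $\bM^{-T}\bB\bM^{-1}$, $\bL\bM^{-1}$ and $\bzeta^M$. Being unitarily
conjugate to $\TT$, it has a normal invariant state if and only if $\TT$ has one.

\section{Invariant states and ${\rm Sp}(\bZ)$} \label{sec:spectrum}

The next lemma contains all the information that we extract from an invariant
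state.

\begin{lemma}\label{lem:bounds}
If $\TT$ has a normal invariant state, then
\begin{enumerate}
\item[{\rm(a)}] $\sup_{t\geq0}\|e^{t\bZ}\|<\infty$;
\item[{\rm(b)}] $\bC v=0$ whenever $v\in\CC^{2d}$ and $\bZ v=i\phi v$ for some
$\phi\in\RR$;
\item[{\rm(c)}] $\bzeta$ is orthogonal to $\ker\bZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be invariant. Choose $r,R>0$ such that $|\hat\rho(\bz)|\geq1/2$ for
$\|\bz\|\leq r$ and $|\hat\rho(\bz)|<1/2$ for $\|\bz\|>R$. Both factors on the
right of Eq.~\eqref{eq:invariance} have modulus at most $1$, so for
$\|\bz\|\leq r$ both have modulus at least $1/2$. Hence
\[
\|e^{t\bZ}\bz\|\leq R\quad\text{and}\quad 0\leq\bz^T\bC_t\bz\leq2\log2
\qquad\text{for all }t\geq0,\ \|\bz\|\leq r.
\]
The first inequality gives (a). The second shows that $\|\bC_t\|$ is bounded. If
$\bZ v=i\phi v$, then $v^*\bC_tv=t\,v^*\bC v$, so $v^*\bC v=0$, and (b) follows
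from $\bC\geq0$. Finally, let $\bz\in\ker\bZ$ be real with $\|\bz\|\leq r$. By (b),
Eq.~\eqref{eq:invariance} reads $\hat\rho(\bz)=e^{it\bzeta^T\bz}\hat\rho(\bz)$ for
all $t\geq0$. As $\hat\rho(\bz)\neq0$, this gives (c).
\end{proof}

Conditions (a), (b) and (c) are unchanged when $(\bZ,\bC,\bzeta)$ is replaced by
$(\bZ^M,\bC^M,\bzeta^M)$.

\section{Characterization of GQMSs with a normal invariant state}
\label{sec:char}

We first show that noiseless oscillating modes cannot interact with the other
modes. The same lemma translates between $\bZ,\bC$ and the coefficients of the
generator. For $0\leq d_0\leq d$ and real numbers $\phi_1,\dots,\phi_{d_0}$ we
write
\begin{equation}\label{eq:Z0}
\Phi={\rm diag}(\phi_1,\dots,\phi_{d_0}),\qquad
\bZ_\Phi=\begin{pmatrix}O&-\Phi\\ \Phi&O\end{pmatrix},\qquad
\bB_\Phi=\bJ\bZ_\Phi=\begin{pmatrix}\Phi&O\\ O&\Phi\end{pmatrix}.
\end{equation}
A block on zero modes is absent, and it counts as stable.

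\begin{lemma}\label{lem:decouple}
Let $E$ be the span of the first $d_0$ modes. The following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $\bC$ vanishes on $E$, and $\bZ$ maps $E$ into itself, acting there
as $\bZ_\Phi$;
\item[{\rm(ii)}] $\bB=\bB_\Phi\oplus\bB_-$ and $\bL=(O\ \ \bL_-)$ for some
$\bB_-,\bL_-$;
\item[{\rm(iii)}] $\bZ=\bZ_\Phi\oplus\bZ_-$ and $\bC=O\oplus\bC_-$ for some
$\bZ_-,\bC_-$.
\end{enumerate}
In this case $\bZ_-,\bC_-,\bB_-,\bL_-$ satisfy Eq.~\eqref{eq:dictionary}.
\end{lemma}

\begin{proof}
Assume (i). Then $\bL$ vanishes on $E$, so by Eq.~\eqref{eq:dictionary} $\bB$
agrees with $\bJ\bZ$ on $E$. Thus $\bB$ maps $E$ into itself, acting there as
$\bB_\Phi$. Being symmetric, $\bB$ also preserves $E^\perp$, and (ii) holds.
Substituting (ii) in Eq.~\eqref{eq:dictionary} gives (iii) and the last assertion.
Clearly (iii) implies (i).
\end{proof}

It remains to find the oscillating modes.

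\begin{lemma}\label{lem:split}
If {\rm(a)} and {\rm(b)} hold, then there are $0\leq d_0\leq d$, real numbers
$\phi_1,\dots,\phi_{d_0}$ and a symplectic $M$ such that
$\bZ^M=\bZ_\Phi\oplus\bZ_-$ and $\bC^M=O\oplus\bC_-$, with $\bZ_-$ stable.
\end{lemma}

\begin{proof}
We use induction on $d$. If $\bZ$ is stable, and in particular if $d=0$, take
$d_0=0$. Otherwise $\bZ$ has an eigenvalue with nonnegative real part, and by (a)
it is of the form $i\phi$ with $\phi\in\RR$, possibly zero. Put $\bA=\bZ-i\phi$
and $K=\ker\bA\subseteq\CC^{2d}$.

By Eq.~\eqref{eq:defect} we have $\bA^*\bJ+\bJ\bA=-\bL^T\bJ\bL$, and by (b) the
right side vanishes on $K$. So $\bJ K\subseteq\ker\bA^*$. These two spaces have the
same dimension, hence
\[
(\bJ K)^\perp=(\ker\bA^*)^\perp={\rm ran}\,\bA.
\]
A nonzero $w\in K$ does not belong to ${\rm ran}\,\bA$, because $w=\bA u$ would
give $e^{t\bZ}u=e^{i\phi t}(u+tw)$, against (a). Therefore $w$ is not orthogonal to
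$\bJ K$, and the sesquilinear form $(w,w')\mapsto w^*\bJ w'$ is not identically
zero on $K$. By polarization, there is $v\in K$ with $v^*\bJ v\neq0$.

Write $v=\bx-i\by$ with $\bx,\by\in\RR^{2d}$, so that $v^*\bJ v=-2i\,\bx^T\bJ\by$.
After replacing $(v,\phi)$ by $(\overline v,-\phi)$ if necessary and rescaling $v$,
we have $\bx^T\bJ\by=1$. The real and imaginary parts of $\bZ v=i\phi v$ and
$\bC v=0$ are
\[
\bZ\bx=\phi\by,\qquad \bZ\by=-\phi\bx,\qquad \bC\bx=\bC\by=0.
\]
Let $M_1$ be symplectic with $M_1x=f_1$ and $M_1y=if_1$. Then $\bZ^{M_1}$ and
$\bC^{M_1}$ satisfy condition (i) of Lemma \ref{lem:decouple} for the first mode,
and so
\[
\bZ^{M_1}=\begin{pmatrix}0&-\phi\\ \phi&0\end{pmatrix}\oplus\bZ',\qquad
\bC^{M_1}=O\oplus\bC'.
\]
The matrices $\bZ',\bC'$ have the form \eqref{eq:dictionary} on $d-1$ modes, and
they inherit (a) and (b). The induction hypothesis provides a symplectic $M'$ for
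them, and $M=(I\oplus M')M_1$ has the required properties.
\end{proof}

We can now prove the characterization. Items 1--3 are those of
\cite[Theorem 11]{GP26}. Item 4 is the intermediate step of our proof, and it can
be tested without changing coordinates.

\begin{theo}[Girotti--Poletti]\label{thm:main}
For a GQMS $\TT$ on $d$ modes, the following are equivalent.
\begin{enumerate}
\item $\TT$ has a normal invariant state.

\item There are $0\leq d_0\leq d$, real numbers $\phi_1,\dots,\phi_{d_0}$ and
$\widetilde\TT\in[\TT]$ whose parameters, split between the first $d_0$ modes and
the others, are
\[
\widetilde\bZ=\begin{pmatrix}\bZ_\Phi&O\\ O&\widetilde\bZ_-\end{pmatrix},\qquad
\widetilde\bC=\begin{pmatrix}O&O\\ O&\widetilde\bC_-\end{pmatrix},\qquad
\widetilde\bzeta=\begin{pmatrix}\widetilde\bzeta_0\\
\widetilde\bzeta_-\end{pmatrix},
\]
where $\bZ_\Phi$ is as in Eq.~\eqref{eq:Z0}, $\widetilde\bZ_-$ is stable and
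$\widetilde\bzeta_0\in{\rm supp}(\bZ_\Phi):=(\ker\bZ_\Phi)^\perp$.

\item There are $0\leq d_0\leq d$, real numbers $\phi_1,\dots,\phi_{d_0}$ and
$\widetilde\TT\in[\TT]$ with Hamiltonian
$\widetilde H=\widetilde H_0+\widetilde H_-$ and jump operators
$\widetilde L_\ell$ such that
\begin{itemize}
\item $\widetilde H_0=\sum_{j=1}^{d_0}\phi_ja_j^\dagger a_j
+\frac12\sum_{j=1}^{d_0}\big(\widetilde\zeta_ja_j^\dagger
+\overline{\widetilde\zeta}_ja_j\big)$, with $\widetilde\zeta_j=0$ whenever
$\phi_j=0$;
\item $\widetilde H_-$ and the $\widetilde L_\ell$ have the form \eqref{eq:H} and
\eqref{eq:L}, with all sums restricted to $j,k\in\{d_0+1,\dots,d\}$;
\item the drift $\widetilde\bZ_-$ that Eq.~\eqref{eq:Z} associates with
$\widetilde H_-$ and the $\widetilde L_\ell$ on these modes is stable.
\end{itemize}

\item Conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Lemma \ref{lem:bounds} hold.
\end{enumerate}
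\end{theo}

\begin{proof}
\textbf{1 implies 4.} This is Lemma \ref{lem:bounds}.

\textbf{4 implies 2.} Take $\widetilde\TT=\TT^M$ with $M$ as in
Lemma \ref{lem:split}. Since $\ker\widetilde\bZ=\ker\bZ_\Phi\oplus\{0\}$, condition
(c) says that $\widetilde\bzeta_0$ is orthogonal to $\ker\bZ_\Phi$.

\textbf{2 is equivalent to 3.} Apply Lemma \ref{lem:decouple} to any data
\eqref{eq:H}, \eqref{eq:L} generating $\widetilde\TT$. Condition (iii) is the block
form in item 2. Condition (ii) says that
$\widetilde\Omega=\Phi\oplus\widetilde\Omega_-$, that
$\widetilde\kappa=O\oplus\widetilde\kappa_-$, and that the first $d_0$ columns of
$\widetilde U$ and $\widetilde V$ vanish. This is the form of $\widetilde H$ and
$\widetilde L_\ell$ in item 3. By the last assertion of the lemma,
$\widetilde\bZ_-$ is the same matrix in the two items. The two conditions on
$\widetilde\zeta$ agree because $\ker\bZ_\Phi$ is the span of the modes with
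$\phi_j=0$.

\textbf{2 implies 1.} It suffices to find an invariant state for $\widetilde\TT$,
so we drop the tildes. As $\bzeta\in(\ker\bZ)^\perp={\rm ran}\,\bZ^T$, there is
$\bmu\in\RR^{2d}$ with $\bZ^T\bmu=\bzeta$. Put
\[
\bS=I\oplus\bS_-,\qquad \bS_-=\int_0^\infty e^{s\bZ_-^T}\bC_-e^{s\bZ_-}ds,
\]
where the integral converges because $\bZ_-$ is stable. By
Lemma \ref{lem:decouple}, Eqs.~\eqref{eq:dictionary} and \eqref{eq:defect} hold for
the stable block. Integrating the derivative of $e^{s\bZ_-^T}\bJ e^{s\bZ_-}$ gives
$\bJ=\int_0^\infty e^{s\bZ_-^T}\bL_-^T\bJ\bL_-e^{s\bZ_-}ds$, and hence
\[
\bS_-+i\bJ=\int_0^\infty e^{s\bZ_-^T}\bL_-^T(I+i\bJ)\bL_-e^{s\bZ_-}ds\geq0.
\]
So $\bS+i\bJ\geq0$, and Eq.~\eqref{eq:gaussian} defines a normal state $\rho$. From
the definitions of $\bmu$ and $\bS$, and because $e^{t\bZ_\Phi}$ is orthogonal,
\[
\bzeta_t=e^{t\bZ^T}\bmu-\bmu,\qquad \bC_t=\bS-e^{t\bZ^T}\bS e^{t\bZ}.
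\]
These two identities say that $\hat\rho$ satisfies Eq.~\eqref{eq:invariance}, so
$\rho$ is invariant.
\end{proof}

\begin{rem}
The December 2024 version of \cite{GP26} states the range of $d_0$ as
$1\leq d_0\leq d$. The value $0$ has to be included: for $d=m=1$, $H=0$ and
$L_1=a_1$, the vacuum is invariant and $\bZ=-I/2$. In Theorem \ref{thm:main},
$2d_0$ is the number of eigenvalues of $\bZ$ on the imaginary axis, counted with
multiplicity. Thus $d_0\geq1$ exactly when $\bZ$ is not stable.
\end{rem}

\end{document}
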